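\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

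\title[SRF without a linearizable holonomy groupoid]{Singular Riemannian foliations without a linearizable holonomy groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandrino, Inagaki, de Melo and Struchiner asked for a holonomy Lie groupoid of a singular Riemannian foliation, and expected it to be linearizable. We show that such a groupoid need not exist even when there is no local obstruction. An isoparametric foliation of a round sphere is the orbit foliation of a linearizable (for instance, proper or Riemannian) Lie groupoid if and only if it is homogeneous or is one specific foliation of $S^{15}$. In dimension at least $49$, no inhomogeneous composed Clifford foliation comes from such a groupoid. The obstruction is topological. For a large class of codimension one foliations of compact manifolds we prove that it is the only one.
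\end{abstract}

\maketitle

\section{Introduction}

The transverse geometry of a regular foliation is recorded by its holonomy groupoid. In \cite{AIMS}, Alexandrino, Inagaki, de Melo and Struchiner raised the problem of finding a Lie groupoid that does the same for a singular Riemannian foliation (SRF). Proper Lie groupoids, and more generally Riemannian ones, have SRFs as their orbit foliations and can be linearized around saturated submanifolds \cite{PPT,CS,dHF}. The authors of \cite{AIMS} therefore expected the groupoid of a SRF to be linearizable. They constructed a candidate for its linear part, the \emph{linear holonomy groupoid}.

There is a local obstruction. If a linearizable groupoid exists, then all infinitesimal foliations are homogeneous (Lemma \ref{lem:slice}). This rules out, for example, the octonionic Hopf foliation of $\R^{16}$ studied in \cite{NS}. A SRF with compact leaves which passes this test is called \emph{orbit-like}. For such a foliation nothing else goes wrong locally: on a saturated tube around each leaf, the linear holonomy groupoid is proper and its orbits are the leaves. See de Melo, Ribeiro dos Santos and Struchiner \cite[Corollary D]{dMRS}, and also \cite{Corro}.

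What remains is a global question. Can these local groupoids be assembled into one, if we are free to change their isotropy groups? We show that the answer is negative, and that it is negative for nearly all of the classical inhomogeneous foliations of spheres.

We call a Lie groupoid \emph{linearizable} if its Lie algebroid is isomorphic to its linear model near every compact saturated submanifold (Definition \ref{def:lin}). Proper groupoids and Riemannian groupoids have this property. We impose no condition on the dimension of the groupoid or on its isotropy groups, and no compatibility with the metric.

\subsection*{Isoparametric Foliations and Lie Groupoids}

Proper groupoids are considerably more flexible than group actions, as the following constructions show.

\begin{example}\label{ex:constructions}
Let a compact Lie group $G$ act on a manifold $N$.
\begin{enumerate}[(a)]
\item Let $f\colon M\to N$ be transverse to the orbits. The components of the preimages of the orbits are the leaves of the proper Lie groupoid
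\[
\{(x',g,x)\in M\times G\times M: f(x')=gf(x)\}\rightrightarrows M.
\]
\item Let $K\subset G$ be a closed subgroup acting freely on $N$. The components of the images of the $G$-orbits in $N/K$ are the leaves of the proper Lie groupoid $(G\times N)/(K\times K)\rightrightarrows N/K$.
\end{enumerate}
\end{example}

\begin{example}\label{ex:exception}
Apply (a) to the octonionic Hopf map $S^{15}\to S^8$ and to the action of $SO(4)\times SO(5)$ on $S^8$. The result is the inhomogeneous isoparametric foliation of $S^{15}$ with multiplicities $(3,4)$. We denote it by $\F_{3,4}$.
\end{example}

Our main theorem says that this example is the only one of its kind.

\begin{theorem}\label{thm:iso}
Let $\F$ be an isoparametric foliation, of any codimension, of a round sphere. The following are equivalent:
\begin{enumerate}[(a)]
\item $\F$ is the orbit foliation of a linearizable Lie groupoid;
\item $\F$ is the orbit foliation of a proper Lie groupoid;
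\item $\F$ is homogeneous or congruent to $\F_{3,4}$.
\end{enumerate}
\end{theorem}

Ferus, Karcher and M\"unzner \cite{FKM} constructed infinitely many inhomogeneous isoparametric foliations of codimension one. All are orbit-like, and in each case the sphere is the union of two tubes on which the foliation is given by a proper linear holonomy groupoid. Condition (a) does not involve the metric, so we obtain a strong form of their inhomogeneity.

\begin{corollary}\label{cor:main}
Let $\F$ be an inhomogeneous isoparametric foliation of codimension one of a round sphere, not congruent to $\F_{3,4}$. Then $\F$ is orbit-like, but it is not the orbit foliation of any proper or Riemannian Lie groupoid. In particular, it is not diffeomorphic to any foliation obtained as in Example \ref{ex:constructions}.
\end{corollary}

\subsection*{Clifford Foliations}

Radeschi \cite{Rad} attached a SRF $\F_C$ of $S^{2l-1}$ to a Clifford system $C=(P_0,\dots,P_m)$ on $\R^{2l}$. He also attached a \emph{composed foliation} $\F_0\circ\F_C$ to each SRF $\F_0$ of $S^m$; see Section \ref{sec:clifford}. This is the main source of inhomogeneous SRFs of spheres. The question of which composed foliations are homogeneous was studied in \cite{Rad,GR}.

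\begin{theorem}\label{thm:composed}
Let $C=(P_0,\dots,P_m)$ be a Clifford system on $\R^{2l}$ and let $\F_0$ be a SRF of $S^m$ with closed leaves. Assume that $l>24$, or that $l>8$ and the leaves of $\F_0$ are points. Then $\F_0\circ\F_C$ is the orbit foliation of a linearizable Lie groupoid if and only if it is homogeneous. This happens exactly when $m\le2$, or $m=4$ and $P_0P_1P_2P_3P_4=\pm\mathrm{Id}$.
\end{theorem}

\subsection*{The Obstruction}

Suppose that the leaves near a saturated submanifold $B$ contain the normal spheres of $B$. The isotropy algebras of a linearizable groupoid are then transitive on these spheres. So the isotropy algebras at nearby points have a large simple factor. In a linearizable groupoid this factor cannot disappear as we move away from $B$, and we obtain a bundle over the whole complement of $B$. Up to a small correction, the normal bundle of $B$ then extends to the ambient manifold. For Clifford systems this produces more vector fields on $S^{l-1}$ than the theorem of Adams \cite{Adams} allows.

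In codimension one, and for generic multiplicities, the extension problem is the only obstruction.

\begin{theorem}\label{thm:criterion}
Let $\F$ be a closed SRF of codimension one on a compact connected manifold $M$, with two singular leaves $B_\pm$, both $2$-connected. Let $L$ be a regular leaf and let $T_\pm$ be the vertical tangent bundles of the sphere bundles $L\to B_\pm$. Assume that the ranks of $T_+$ and $T_-$ are distinct even numbers, both at least $8$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\F$ is the orbit foliation of a linearizable Lie groupoid;
\item $\F$ is the orbit foliation of a proper Lie groupoid;
\item $T_+$ is the pull-back of a vector bundle over $B_-$, and $T_-$ is the pull-back of a vector bundle over $B_+$.
\end{enumerate}
\end{theorem}

Following a normal factor of the principal isotropy group from one singular orbit to another is a familiar device for cohomogeneity one actions; see for instance \cite{GWZ}. Here it is used without an ambient group. The topology of the focal manifolds of Clifford systems, and its relation with vector fields on spheres, has been studied in \cite{Wang,QTY}. Theorem \ref{thm:iso} relies on the classification of isoparametric foliations; the other two theorems do not.

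\begin{remark}
Two things are not settled here. First, we claim nothing about Lie groupoids that fail to be linearizable, such as the one in \cite{NS}. Second, we do not classify all SRFs of spheres that come from proper groupoids. Our results, together with the regular case \cite{LW}, suggest that such a foliation is either homogeneous or pulled back by the octonionic Hopf map. We do not know whether this is true.
\end{remark}

\subsection*{Organization of the Paper}

Section \ref{sec:prelim} collects the facts we need. In Section \ref{sec:walls} we extract a bundle of simple Lie algebras from a linearizable groupoid, and we prove Theorem \ref{thm:criterion}. In Section \ref{sec:topology} we show that this bundle cannot exist for most Clifford systems. Theorems \ref{thm:iso} and \ref{thm:composed} are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a compact Riemannian manifold and $\F$ is a SRF with compact leaves. We write $L_x$ for the leaf through $x$, $\nu_x$ for its normal space at $x$, and $\F_x$ for the infinitesimal foliation on $\nu_x$ \cite{Molino}. Bundles of Lie algebras are assumed to be locally trivial.

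\subsection{A few facts about linearizable groupoids}

Let $A\to M$ be a Lie algebroid and let $B$ be a submanifold that is a union of leaves of $A$. The restriction $A_B$ has a canonical representation on the normal bundle $\nu B$. The \emph{linear model} of $A$ around $B$ is the action algebroid $A_B\ltimes\nu B$.

\begin{definition}\label{def:lin}
The algebroid $A$ is \emph{linearizable} if every compact saturated submanifold $B$ has a tubular neighbourhood that identifies $A$ with $A_B\ltimes\nu B$ near the zero section. A Lie groupoid is \emph{linearizable} if its Lie algebroid is.
\end{definition}

By del Hoyo and Fernandes \cite{dHF}, a Lie groupoid with a $2$-metric (a Riemannian groupoid) is linearizable, and every proper Lie groupoid has a $2$-metric. The proofs of Theorems \ref{thm:iso} and \ref{thm:criterion} use linearizability only around leaves.

Let $A$ be linearizable with orbit foliation $\F$. We denote by $\g_x$ the isotropy algebra at $x$, by $\tau_x\colon\g_x\to\mathfrak{gl}(\nu_x)$ its normal representation, and by $\n_x$ the kernel of $\tau_x$. Transitive algebroids are locally trivial. Hence, near $x$,
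\begin{equation}\label{eq:model}
A\cong TO\times(\g_x\ltimes\nu_x),
\end{equation}
where $O$ is a ball in $L_x$. In this model the isotropy algebra at $(b,v)$ is the stabilizer of $v$ in $\g_x$.

\begin{lemma}\label{lem:slice}
We have $\tau_x(\g_x)\subset\so(\nu_x)$, and the orbits of $\tau_x(\g_x)$ are the leaves of $\F_x$.
\end{lemma}

\begin{proof}
Pull $\F$ back to $\nu L_x$ by the linearizing tubular neighbourhood and by the normal exponential map. Both pull-backs are invariant under the homotheties $h_\lambda$, the second by Molino's homothetic lemma \cite[Lemma 6.2]{Molino}. They are related by a diffeomorphism $\psi$ which is the identity on $L_x$ and induces the identity on the normal bundle.

The maps $h_\lambda^{-1}\psi h_\lambda$ also take the first foliation to the second, and they converge smoothly to the identity as $\lambda\to0$. Pushing forward a tangent vector field and passing to the limit, we see that every field tangent to the first foliation is tangent to the second. The same argument gives the converse. So the two foliations agree, and we restrict them to $\nu_x$. Since the leaves of $\F_x$ lie in spheres, $\tau_x(\g_x)$ consists of skew-symmetric maps.
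\end{proof}

\subsection{A few facts about transitive algebras and principal bundles}

Let $r\ge6$. By Montgomery--Samelson and Borel (see \cite[7.13]{Besse}), a subalgebra of $\so(r+1)$ that is transitive on $S^r$ has a unique transitive simple ideal $\kk$. The possibilities for $\kk$, and for the stabilizer $\h\subset\kk$ of a nonzero vector, are:
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
\kk & \so(r+1) & \su(k) & \spp(k) & \g_2 & \spin(7) & \spin(9)\\ \hline
r & r & 2k-1 & 4k-1 & 6 & 7 & 15\\
\h & \so(r) & \su(k-1) & \spp(k-1) & \su(3) & \g_2 & \spin(7)
\end{array}
\end{equation}
In every case $\h$ is simple. The centralizer of $\kk$ in $\so(r+1)$ is $\mathfrak{u}(1)$ for $\su(k)$, is $\spp(1)$ for $\spp(k)$, and is zero otherwise. If $r\ge16$, then neither $\h$ nor $\kk$ has a nontrivial real representation of dimension less than $r-3$.

\begin{definition}
A \emph{transitive structure} on a Euclidean vector bundle $E$ of rank $r+1$ is a subbundle $\kk\subset\so(E)$ whose fibres are simple Lie algebras, transitive on the unit spheres. Its \emph{bundle of stabilizers} is the bundle $\h\to E\setminus0$ whose fibre at $w$ is the stabilizer of $w$ in $\kk$.
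\end{definition}

Nearby semisimple subalgebras of $\so(r+1)$ are conjugate. So a transitive structure reduces the structure group of $E$ to the normalizer of $\kk$ in $O(r+1)$.

\begin{lemma}\label{lem:bundles}
Let $Y$ be a $2$-connected manifold.
\begin{enumerate}[(a)]
\item Every principal bundle over $Y$ with compact structure group $G$ is induced from one whose group is the universal cover of $[G^0,G^0]$.
\item Let $H$ be compact, simple and simply connected, and let $Q$ be a principal $H$-bundle over a simply connected open set $Y'\subset Y$. If the adjoint bundle of $Q$ extends to a bundle of Lie algebras over $Y$, then $Q$ extends over $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bundle reduces to $G^0$ because $Y$ is simply connected. The only remaining obstruction lies in $H^2(Y;\pi_1G^0)=0$.

(b) By (a), the extension is the adjoint bundle of a principal $H$-bundle $Q'$ over $Y$. After twisting $Q'$ by an automorphism of $H$, the bundles $Q$ and $Q'|_{Y'}$ become isomorphic modulo the centre of $H$. This isomorphism lifts, since $Y'$ is simply connected.
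\end{proof}

\subsection{A few facts about Clifford systems}\label{sec:clifford}

We follow \cite{FKM,Rad}. A \emph{Clifford system} $C$ on $\R^{2l}$ is a family of symmetric maps $P_0,\dots,P_m$ with $P_iP_j+P_jP_i=2\delta_{ij}\mathrm{Id}$. For $m=4$ we call $C$ \emph{definite} if $P_0\cdots P_4=\pm\mathrm{Id}$. We identify $\R^{m+1}$ with the span of the $P_i$. For $P\in S^m$, let $V_\pm(P)$ be the $(\pm1)$-eigenspaces of $P$. Put
\[
r=l-m-1,\qquad y(x)=\big(\langle P_0x,x\rangle,\dots,\langle P_mx,x\rangle\big),
\]
and assume $r\ge1$. Then $y$ maps $S^{2l-1}$ onto the unit disc, and its fibres are the leaves of a SRF $\F_C$.

Let $\F_0$ be a SRF of $S^m$, extended to the disc by homotheties. The preimages of its leaves under $y$ form the SRF $\F_0\circ\F_C$. If $\F_0$ has a single leaf, this is the isoparametric \emph{FKM foliation} of $C$, with multiplicities $(m,r)$. The FKM foliation is homogeneous if $m\le2$, if $m=4$ and $C$ is definite, or if $(m,l)=(9,16)$ \cite{FKM}.

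Set
\[
B=y^{-1}(S^m),\qquad Z=y^{-1}(0),\qquad U_-=S^{2l-1}\setminus Z,\qquad U_+=S^{2l-1}\setminus B,
\]
and $U_0=U_+\cap U_-$. The map $y\colon B\to S^m$ is the unit sphere bundle of $V_+$. The normal bundle $E$ of $B$ has rank $r+1$. If $x\in B$ and $y(x)=P$, then
\begin{equation}\label{eq:normal}
V_-(P)=E_x\oplus\{P'x: P'\in T_PS^m\}.
\end{equation}
The normal bundle of $Z$ has the frame $P_0z,\dots,P_mz$. For a unit vector $w\in E_x$, and for $z\in Z$ and $P\in S^m$,
\begin{equation}\label{eq:tubes}
\begin{aligned}
y(x\cos\theta+w\sin\theta)&=y(x)\cos2\theta,\\
y(z\cos\theta+Pz\sin\theta)&=P\sin2\theta.
\end{aligned}
\end{equation}
The sets $U_-$ and $U_+$ are the tubes of radius $\pi/4$ around $B$ and $Z$. We identify $U_-$ with $E$ and $U_0$ with $E\setminus0$. The foliation $\F_C$ is regular on $U_+$ and on $B$.

Let $\Sigma\cong S^{l-1}$ be the unit sphere of $V_+(P_0)$; it lies in $B$. By \eqref{eq:normal}, $P_1E_x$ is the orthogonal complement of $x,P_1P_2x,\dots,P_1P_mx$ in $V_+(P_0)$. Therefore
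\begin{equation}\label{eq:tangent}
T\Sigma\cong E|_\Sigma\oplus\R^{m-1}.
\end{equation}
By Adams \cite{Adams}, $S^{l-1}$ has at most $\varrho(l)-1$ pointwise independent vector fields. Here $\varrho(l)=8a+2^b$ when $l$ is an odd multiple of $2^{4a+b}$ with $0\le b\le3$. In particular $m\le\varrho(l)$.

Suppose that $m\ge3$ and $l>8$. Then $4$ divides $l$, and the formula for $\varrho$ gives:
\begin{enumerate}[(C1)]
\item $\varrho(l)<l-4$;
\item $r\ge7$, except that $r=6$ for $(m,l)=(9,16)$;
\item if $m$ is odd and $(m,l)\ne(9,16)$, then $r$ is even and $r>m$;
\item if $l>24$, then $r\ge16$ and $r-3>m+1$.
\end{enumerate}
Moreover $B$, $U_0$ and $U_+$ are $2$-connected. Indeed, $B$ is an $S^{l-1}$-bundle over $S^m$, the set $U_0$ retracts to an $S^r$-bundle over $B$, and $B$ has codimension at least $7$.

\section{Isotropy Along a Wall}\label{sec:walls}

In this section $A$ is a linearizable Lie algebroid with orbit foliation $\F$.

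\subsection{Simple quotients of the isotropy algebras}

Fix a compact simple Lie algebra $\s$. We use two elementary facts about a finite-dimensional Lie algebra $\mathfrak a$.

First, the kernels of the surjections $\mathfrak a\to\s$ correspond to the factors of $\mathfrak a/\mathrm{rad}(\mathfrak a)$ that are isomorphic to $\s$. So these surjections form finitely many orbits of the compact group $\mathrm{Aut}(\s)$. In particular, a limit of surjections is a surjection, and in a continuous family of surjections the kernel is locally constant.

Second, let $\n\subset\mathfrak a$ be an ideal such that $\s$ is not a quotient of $\mathfrak a/\n$. Then restriction is a bijection from surjections $\mathfrak a\to\s$ to surjections $\n\to\s$. Indeed, the image of $\n$ under a surjection $\mathfrak a\to\s$ is a nonzero ideal. Conversely, the kernel of a surjection $\n\to\s$ is preserved by all derivations of $\n$, by the first fact. So $\m\mathfrak a$ acts on $\s$ by derivations. These are inner, which gives the unique extension.

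\begin{definition}
An \emph{$\s$-quotient} of $A$ over an open set $U$ is a bundle of Lie algebras $\mathfrak q\to U$ with fibre $\s$, together with surjective homomorphisms $\g_x\to\mathfrak q_x$ that are locally the restrictions of continuous bundle maps $A\to\mathfrak q$.
\end{definition}

\begin{lemma}\label{lem:extend}
Let $U\subset M$ be open and simply connected. Assume that, for $x\in U$, the algebra $\tau_x(\g_x)$ has no subalgebra isomorphic to $\s$. Then every $\s$-quotient over a connected open subset of $U$ extends to $U$.
\end{lemma}

\begin{proof}
Work in the model \eqref{eq:model} at a point $x\in U$. For every nearby point $x'$ we have $\n_x\subset\g_{x'}\subset\g_x$. The algebra $\g_{x'}/\n_x$ is contained in $\tau_x(\g_x)\subset\so(\nu_x)$. It is therefore reductive, and $\s$ is not a quotient of it. So the surjections $\g_{x'}\to\s$ correspond bijectively to the surjections $\n_x\to\s$.

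Each surjection $\n_x\to\s$ extends to $\g_x$. Composing with the projection $A\to\g_x$ given by \eqref{eq:model}, we obtain an $\s$-quotient over the whole chart. Conversely, an $\s$-quotient restricts to a continuous family of surjections from the fixed algebra $\n_x$, and the kernels of these are locally constant. Hence it is locally isomorphic to one of the quotients just constructed. Such an isomorphism is unique.

It follows that the germs of $\s$-quotients, up to isomorphism, form a finite covering of $U$. Its sections are the $\s$-quotients. Since $U$ is simply connected, the covering is trivial.
\end{proof}

\subsection{Walls}

We call a compact connected saturated submanifold $B$ a \emph{wall of multiplicity $r$} if its normal bundle $E$ has rank $r+1$ and the exponential map sends each small round sphere in each fibre $E_x$ into a leaf.

\begin{proposition}\label{prop:wall}
Let $B$ be a wall of multiplicity $r\ge6$. Assume that $\F|_B$ is regular, or that $r\ge16$ and the leaves in $B$ have codimension less than $r-3$ in $B$. Then $E$ has a transitive structure $\kk$ whose bundle of stabilizers $\h$ is an $\s$-quotient of $A$ over a punctured tube around $B$. Here $\s$ is the fibre of $\h$.
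\end{proposition}

\begin{proof}
For $x\in B$ write $\nu_x=N_x\oplus E_x$, where $N_x=\nu_x\cap T_xB$. The subspace $N_x$ is $\g_x$-invariant because $B$ is saturated. By Lemma \ref{lem:slice}, $E_x$ is invariant as well, and the image of $\g_x$ in $\so(E_x)$ is transitive on the unit sphere. Let $\kk_x$ be the transitive simple ideal of this image.

We check that $\kk_x$ depends smoothly on $x$. By Levi's theorem there is a subalgebra $\mathfrak l\subset\g_x$ that maps isomorphically onto $\kk_x$. It acts trivially on $N_x$. If $\F|_B$ is regular, this holds because all of $\g_x$ acts trivially on $N_x$. Otherwise it holds because $\dim N_x<r-3$. So $N_x$ is the fixed space of $\mathfrak l$ in $\nu_x$.

In the model \eqref{eq:model}, $B$ corresponds to $O\times B'$, where $B'$ is an invariant submanifold tangent to $N_x$ at the origin. The compact group generated by $\tau_x(\mathfrak l)$ acts trivially on $T_0B'$, hence on $B'$ near $0$. Thus $B'=N_x$ near $0$. For $x'\in B$ close to $x$, we therefore have $\mathfrak l\subset\g_{x'}\subset\g_x$, and the model identifies $E_{x'}$ with $E_x$. Under this identification $\kk_{x'}=\kk_x$. So $\kk$ is a transitive structure.

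Now linearize $A$ around $B$. The isotropy algebra at a small vector $w\in E_x\setminus0$ is the stabilizer of $w$ in $\g_x$. Its image in $\so(E_x)$ contains $\h_w$ as an ideal. The orthogonal projection onto $\h_w$ therefore gives a surjective homomorphism $\g_w\to\h_w$. Subtracting an auxiliary connection from the representation of $A_B$ on $E$ gives a smooth bundle map $A_B\to\End(E)$ that extends the isotropy representations. Hence the homomorphisms $\g_w\to\h_w$ are restrictions of a continuous bundle map $A\to\h$.
\end{proof}

Any two tubular neighbourhoods of $B$ are isotopic. So the choice of tube does not affect the question whether $\h$ extends over $M\setminus B$ as a bundle.

\subsection{Codimension one}

\begin{proposition}\label{prop:codim1}
Assume that $\F$ has codimension one, that $M$ is the union of two disc bundles over singular leaves $B$ and $Z$, and that the regular leaves are simply connected. Assume also that $B$ has multiplicity $r\ge6$, and let $\h$ be as in Proposition \ref{prop:wall}, pulled back to $M\setminus(B\cup Z)$. Then one of the following holds:
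\begin{enumerate}[(a)]
\item $\h$ extends to a bundle of Lie algebras over $M\setminus B$;
\item there is a subbundle $\mathfrak b\subset\so(\nu Z)$ of subalgebras transitive on the unit spheres such that, over $\nu Z\setminus0$, the bundle $\h$ is isomorphic to a bundle of simple ideals of the stabilizers $\mathfrak b_u$.
\end{enumerate}
\end{proposition}

\begin{proof}
At regular points $\tau_x=0$. By Lemma \ref{lem:extend}, $\h$ is an $\s$-quotient of $A$ over the whole regular part.

Linearize $A$ around $Z$. Since $A_Z$ is transitive, the kernels $\n_z$ and the images $\tau_z(\g_z)$ form bundles of Lie algebras $\n$ and $\mathfrak b$ over $Z$. By Lemma \ref{lem:slice}, $\mathfrak b$ is transitive on the unit spheres of $\nu Z$. For small $u\in\nu_z\setminus0$ there is an exact sequence
\[
0\longrightarrow\n_z\longrightarrow\g_u\longrightarrow\mathfrak b_u\longrightarrow0.
\]
The restriction of $\g_u\to\h_u$ to the ideal $\n_z$ is either surjective or zero. Both conditions are closed in $u$, and the punctured tube is connected. So the same alternative holds for all $u$.

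If the restriction is zero, then $\h_u$ is a quotient of the reductive algebra $\mathfrak b_u$. This is case (b). If it is surjective, then its kernel is locally constant in local trivializations of $\n$. The kernel is therefore independent of $u\in\nu_z\setminus0$, and it defines a subbundle of ideals $I\subset\n$ over $Z$. Then $\h$ is the pull-back of $\n/I$, which is case (a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

We know that (b) implies (a). Let $r_\pm$ be the rank of $T_\pm$ and let $E_\pm$ be the normal bundle of $B_\pm$. The manifold $M$ is the union of the disc bundles of $E_+$ and $E_-$, and $L$ is $2$-connected.

Assume (a), and apply Proposition \ref{prop:codim1} with $B=B_+$ and $Z=B_-$. By \eqref{eq:table} we have $\kk=\so(E_+)$, so $\h=\so(T_+)$. Likewise $\mathfrak b_u\cong\so(r_-)$. Since $r_+\ne r_-$, the second alternative of the proposition is impossible. So $\so(T_+)$ extends over $M\setminus B_+$, which retracts to $B_-$. By Lemma \ref{lem:bundles}, $T_+$ has a spin structure that extends over $M\setminus B_+$. Hence $T_+$ is pulled back from $B_-$. The same argument applies to $T_-$, and (c) follows.

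Assume (c). Let $t\colon M\to[0,\pi/2]$ be the distance from $B_+$, rescaled. Over the regular part, the pull-back of $E_+$ is $\R e_+\oplus T_+$, where $e_+$ is the tautological unit section. By (c), the pull-back of $E_+$ to $M\setminus B_-$ extends to a Euclidean bundle $F_+$ over $M$, and $e_+$ extends to a unit section over $M\setminus B_+$. The section $s_+=(\sin t)\,e_+$ is smooth on $M$ and vanishes transversally along $B_+$. In the same way we obtain a bundle $F_-$ and a section $s_-=(\cos t)\,e_-$.

Let $Q$ be the fibre product of the orthonormal frame bundles of $F_+$ and $F_-$. Its structure group is $G=O(r_++1)\times O(r_-+1)$. The pair $(s_+,s_-)$ defines a $G$-equivariant map
\[
Q\longrightarrow S=S^{r_++r_-+1}.
\]
This map is a submersion. Over the regular part this holds because $dt\ne0$ and the orbits in $S$ are hypersurfaces. Over $B_\pm$ it holds by transversality. Hence $(Q\times_SQ)/G\rightrightarrows M$ is a compact Lie groupoid. An arrow from $x$ to $x'$ is a pair of isometries $(F_\pm)_x\to(F_\pm)_{x'}$ taking $s_\pm(x)$ to $s_\pm(x')$. So the orbits are the level sets of $t$, and (b) follows. \qed

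\section{The Normal Bundle of the Clifford Wall}\label{sec:topology}

We use the notation of Section \ref{sec:clifford}. The result of this section is purely topological.

\begin{theorem}\label{thm:obstruction}
Let $m\ge3$ and $l>8$. If $m=4$, assume that $C$ is not definite. Then there is no transitive structure on $E$ whose bundle of stabilizers extends from $U_0$ to a bundle of Lie algebras over $U_+$.
\end{theorem}

Fix $z\in Z$ and let
\[
\mu=\{z\cos\theta+Pz\sin\theta:P\in S^m\}\subset U_0,\qquad \theta>0\text{ small},
\]
be a meridian of $Z$. It bounds a disc in $U_+$. By \eqref{eq:tubes}, the map $y/|y|\colon U_-\to S^m$ has degree one on $\mu$. The same map is constant on $\Sigma$.

\begin{lemma}\label{lem:gluing}
Let $F$ and $W$ be vector bundles over $U_-$, and let $F'$ be a vector bundle over $U_+$, all real or all quaternionic. Assume that $F\cong F'\oplus W$ over $U_0$ and that $W$ is trivial over $\mu$. Then, over $\Sigma$, the bundle $F$ is the direct sum of $W$ and a trivial bundle.
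\end{lemma}

\begin{proof}
Fix a unit vector $w\in V_-(P_0)$. The hemisphere
\[
D=\{x\cos\theta+w\sin\theta: x\in\Sigma,\ 0\le\theta\le\pi/2\}
\]
is an $l$-disc with boundary $\Sigma$. On $D$ we have
\[
y=\big(\cos2\theta,\ \langle x,P_1w\rangle\sin2\theta,\ \dots,\ \langle x,P_mw\rangle\sin2\theta\big),
\]
and the vectors $P_1w,\dots,P_mw$ are orthonormal in $V_+(P_0)$. So $D$ meets $Z$ transversally, in the sphere $S^r$ given by $\theta=\pi/4$ and $x\perp P_1w,\dots,P_mw$.

Let $T\cong S^r\times D^{m+1}$ be a closed tubular neighbourhood of this sphere in $D$, contained in $U_+$. Write $S^r=D_1\cup D_2$ as a union of two hemispheres. The set $D_2\times D^{m+1}$ is a ball in the interior of $D$. Let $Y$ be the closure of its complement in $D$. Then
\[
Y=(D\setminus\mathrm{int}\,T)\cup(D_1\times D^{m+1}),
\]
and the two pieces meet in $D_1\times S^m$.

The second factor $S^m$ is homotopic in $U_0$ to $\mu$. So $W$ is trivial over $D_1\times S^m$, and it extends from $D\setminus\mathrm{int}\,T$ to a bundle $\widetilde W$ over $Y$. Glue $F$ over the first piece to $F'\oplus\widetilde W$ over the second, using the given isomorphism. This gives a bundle $\widetilde F$ over $Y$.

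Over the inner boundary $\partial(D_2\times D^{m+1})$ we have $\widetilde F\cong F'\oplus\widetilde W$. The bundle $F'$ is trivial there, because it extends over the ball. The inclusion of the inner boundary in $Y$ is a homotopy equivalence. So $\widetilde F$ is the sum of $\widetilde W$ and a trivial bundle over all of $Y$, and in particular over $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Suppose that $\kk$ is such a structure. We show that $\Sigma=S^{l-1}$ has $l-5$ pointwise independent vector fields. This contradicts Adams' theorem, by (C1). Bundles over $B$ are pulled back to $U_-$ without change of notation.

\smallskip
\emph{Case 1: the fibre of $\kk$ is not $\spp(k)$.} Let $K$ be the simply connected group whose Lie algebra is this fibre. The centralizer of $\kk$ is abelian. By Lemma \ref{lem:bundles}(a), $E$ is therefore associated with a principal $K$-bundle over $B$.

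Over $U_0=E\setminus0$, the tautological section reduces this bundle to the stabilizer $H$. The group $H$ is simply connected because $K/H=S^r$, and the adjoint bundle of the reduction is $\h$. By Lemma \ref{lem:bundles}(b), the reduction extends over $U_+$. Hence $E|_{U_0}$ extends over $U_+$. Lemma \ref{lem:gluing} with $W=0$ shows that $E|_\Sigma$ is trivial. By \eqref{eq:tangent}, $\Sigma$ is parallelizable.

\smallskip
\emph{Case 2: the fibre of $\kk$ is $\spp(k)$, with $r+1=4k$.} By Lemma \ref{lem:bundles}(a), $E$ is associated with a principal $Sp(k)\times Sp(1)$-bundle. That is,
\[
E=\Hom_{\HH}(\Lambda,F),\qquad \kk=\spp(F),
\]
for quaternionic bundles $\Lambda$ and $F$ over $B$, of ranks $1$ and $k$. Over $U_0$ the tautological section embeds $\Lambda$ in $F$. So
\[
F\cong F'\oplus\Lambda,\qquad \h=\spp(F').
\]
By Lemma \ref{lem:bundles}(b), $F'$ extends over $U_+$. In particular, $F'$ is trivial over $\mu$. Write $\Lambda^*=\Hom_{\HH}(\Lambda,\HH)$. Both $\Lambda^*$ and $\End_{\HH}(\Lambda)$ are real bundles of rank $4$. Let $\lambda\in\pi_m(BSp(1))$ be the class of $\Lambda|_\mu$.

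We claim that $\lambda=0$ if $m\le4$. For $m=3$ this holds because $\pi_3(BSp(1))=0$. Let $m=4$, so that $l=4(k+1)$. Over $\mu$ we have $E\cong\End_{\HH}(\Lambda)\oplus(\Lambda^*)^{\oplus(k-1)}$. Let $d$ be the second Chern number of $\Lambda|_\mu$. Then
\[
\langle p_1(E),[\mu]\rangle=-4d-2(k-1)d=-2(k+1)d.
\]
On the other hand, \eqref{eq:normal} shows that $E$ is stably isomorphic to the pull-back of $V_-\to S^4$. The system $C$ is a sum of $k+1$ irreducible systems on $\R^8$. Say that $P_0\cdots P_4=\mathrm{Id}$ on $k_+$ of them and $P_0\cdots P_4=-\mathrm{Id}$ on the other $k_-$. Each irreducible system contributes a Hopf bundle to $V_-$. Its Pontryagin number is $\pm2$, with opposite signs for the two types. Hence
\[
|k_+-k_-|=(k+1)\,|d|.
\]
Since $C$ is not definite, $|k_+-k_-|<k+1$. So $d=0$, and the claim follows.

Suppose that $\lambda=0$. Lemma \ref{lem:gluing} with $W=\Lambda$ gives $F\cong\Lambda\oplus\HH^{k-1}$ over $\Sigma$. Therefore
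\begin{equation}\label{eq:first}
E\cong\End_{\HH}(\Lambda)\oplus(\Lambda^*)^{\oplus(k-1)}\qquad\text{over }\Sigma.
\end{equation}

Suppose instead that $\lambda\ne0$. By the claim, $m\ge5$. Let $\Lambda'$ be the pull-back under $y/|y|$ of the quaternionic line bundle over $S^m$ with class $-\lambda$. It is trivial over $\Sigma$. The two block inclusions $Sp(1)\to Sp(2)$ are homotopic, so $\Lambda\oplus\Lambda'$ is trivial over $\mu$. Apply Lemma \ref{lem:gluing} to the isomorphism $F\oplus\Lambda'\cong F'\oplus(\Lambda\oplus\Lambda')$. It gives $F\oplus\HH\cong\Lambda\oplus\HH^k$ over $\Sigma$. Therefore
\begin{equation}\label{eq:second}
E\oplus\Lambda^*\cong\End_{\HH}(\Lambda)\oplus(\Lambda^*)^{\oplus k}\qquad\text{over }\Sigma.
\end{equation}

Over a sphere, the clutching class of a direct sum is the sum of the stabilized clutching classes of the summands. So \eqref{eq:first} shows that the class of $E|_\Sigma$ in $\pi_{l-2}(SO(4k))$ comes from $\pi_{l-2}(SO(4))$. Similarly, \eqref{eq:second} shows that the class of $E|_\Sigma\oplus\R^4$ in $\pi_{l-2}(SO(4k+4))$ comes from $\pi_{l-2}(SO(4))$. In this second situation $m-1\ge4$. In both situations, \eqref{eq:tangent} now shows that the structure group of $T\Sigma$ reduces to $SO(4)$. So $\Sigma$ has $l-5$ pointwise independent vector fields.
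\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

By \eqref{eq:tubes}, the submanifold $B=y^{-1}(S^m)$ is a wall of multiplicity $r$ for every composed foliation $\F_0\circ\F_C$.

\subsection{Proof of Theorem \ref{thm:composed}}

Suppose first that $m\le2$, or that $m=4$ and $C$ is definite. Then $\F_C$ is homogeneous \cite{Rad}. So is $\F_0$, because $m\le4$ \cite{Rad2}. The products $P_iP_j$ generate an action of $\mathrm{Spin}(m+1)$ for which $y$ is equivariant. So the group defining $\F_0$ lifts to $\R^{2l}$, and $\F_0\circ\F_C$ is homogeneous. A homogeneous foliation with compact leaves is the orbit foliation of a compact action groupoid, which is linearizable.

For all other $C$, suppose that $\F_0\circ\F_C$ is the orbit foliation of a linearizable algebroid $A$. We verify the hypotheses of Proposition \ref{prop:wall}, and those of Lemma \ref{lem:extend} for $U=U_+$.

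If the leaves of $\F_0$ are points, then $r\ge6$ by (C2), and the foliation is regular on $B$ and on $U_+$. In particular $\tau_x=0$ for $x\in U_+$.

If $l>24$, then $r\ge16$ and $r-3>m+1$ by (C4). The leaves are unions of fibres of $y$. So the leaves in $B$ have codimension at most $m$ in $B$, and $\dim\nu_x\le m+1$ for $x\in U_+$. The stabilizers in \eqref{eq:table} have no nontrivial representation of such small dimension.

In both cases we obtain a transitive structure on $E$ whose bundle of stabilizers extends over $U_+$. This contradicts Theorem \ref{thm:obstruction}. \qed

\subsection{FKM foliations}

\begin{proposition}\label{prop:fkm}
If $l>8$ and the FKM foliation of $C$ is inhomogeneous, then it is not the orbit foliation of a linearizable Lie algebroid.
\end{proposition}

\begin{proof}
Inhomogeneity implies that $m\ge3$, that $(m,l)\ne(9,16)$, and that $C$ is not definite if $m=4$. By (C2), $r\ge7$. Suppose that a linearizable algebroid exists. The singular leaves are $B$ and $Z$, and the regular leaves are simply connected, so Proposition \ref{prop:codim1} applies. Its first alternative contradicts Theorem \ref{thm:obstruction}.

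So the second alternative holds. The fibre $\s$ of $\h$ is then a simple ideal of the stabilizer $\mathfrak b_u\subset\so(m)$ of an algebra that is transitive on $S^m$. We compare with \eqref{eq:table}.

If $m$ is odd, then $r$ is even and $r>m$ by (C3). So $\s=\so(r)$, which does not embed in $\so(m)$.

Let $m$ be even, so that $r$ is odd. The transitive subalgebras of $\so(m+1)$ are $\so(m+1)$ itself and, for $m=6$, also $\g_2$. So $\mathfrak b_u$ is $\so(m)$, or it is $\su(3)$ with $m=6$.
\begin{itemize}
\item If $m\ge8$, then $\s=\so(m)$. This forces $r=m$, which is impossible by parity.
\item If $m=6$, then $8$ divides $l$, so $r\equiv1\pmod 8$. This excludes $\s=\su(3)$. The only possibility is $\s=\so(6)\cong\su(4)$, with $r=9$ and $\kk$ of type $\su(5)$.
\item If $m=4$, then $\s=\spp(1)$. So $r=7$ and $\kk$ is of type $\spp(2)$.
\end{itemize}

In the two remaining cases $\mathfrak b$ is all of $\so(\nu Z)$. By \eqref{eq:tubes}, its bundle of stabilizers is the pull-back of $\so(TS^m)$ under $y/|y|$. So $\h$ is the pull-back of $\so(TS^6)$, or of one of the two bundles of simple ideals of $\so(TS^4)$. Again by \eqref{eq:tubes}, the map $y/|y|$ is constant on each sphere $S^r\subset E_x$. Hence $\h$ is trivial over this sphere.

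But over $S^r$ the bundle $\h$ is the adjoint bundle of $SU(5)\to S^9$ or of $Sp(2)\to S^7$. These principal bundles would then be trivial. They are not, because
\[
\pi_8(SU(5))=0\ne\pi_8(SU(4)),\qquad \pi_6(Sp(2))=0\ne\pi_6(Sp(1)).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:iso}}

The implication (c) $\Rightarrow$ (b) follows from Examples \ref{ex:constructions} and \ref{ex:exception}. The implication (b) $\Rightarrow$ (a) is \cite{dHF}.

Assume (a), and assume that $\F$ is inhomogeneous. Let $V$ be the ambient Euclidean space. The cone over $\F$ is a product of irreducible isoparametric foliations and a foliation by points \cite{Terng}. One factor $V_1$ is inhomogeneous. If $V_1\ne V$, take a unit vector $x\perp V_1$. Then $\F_x$ has the foliation of $V_1$ as a factor, so $\F_x$ is inhomogeneous. This contradicts Lemma \ref{lem:slice}. So $\F$ is irreducible.

By Thorbergsson \cite{Th}, an irreducible isoparametric foliation of a sphere is homogeneous if its codimension is at least two. So $\F$ has codimension one. By the classification completed in \cite{DN,CCJ,Miyaoka,Chi}, every isoparametric hypersurface of a sphere is homogeneous or of FKM type. So $\F$ is the FKM foliation of a Clifford system $C$. By Proposition \ref{prop:fkm}, $l\le8$.

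Since $\F$ is inhomogeneous, we have $m\ge3$, and $C$ is not definite if $m=4$. Together with $r\ge1$, this gives $l=8$ and $3\le m\le6$. By the classification of Clifford systems \cite{FKM}, $C$ is equivalent to the first $m+1$ members of the Clifford system $P_0,\dots,P_8$ on $\R^{16}$. For the latter system the map $y$ is the octonionic Hopf map $S^{15}\to S^8$. So $\F$ is the pull-back of the orbit foliation of $SO(m+1)\times SO(8-m)$ on $S^8$.

The same foliation is then also the FKM foliation of $P_{m+1},\dots,P_8$. For $m=5$ and $m=6$ this system has at most three members, so $\F$ would be homogeneous. Hence $m$ is $3$ or $4$, and $\F$ is congruent to $\F_{3,4}$. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
In codimension one, every infinitesimal foliation consists of points or of concentric spheres. So $\F$ is orbit-like. The remaining statements follow from Theorem \ref{thm:iso} and Example \ref{ex:constructions}.
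\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J. F. Adams, \emph{Vector fields on spheres}, Ann. of Math. \textbf{75} (1962), 603--632.

\bibitem{AIMS} M. M. Alexandrino, M. K. Inagaki, M. de Melo and I. Struchiner, \emph{Lie groupoids and semi-local models of singular Riemannian foliations}, Ann. Global Anal. Geom. \textbf{61} (2022); arXiv:1812.03614.

\bibitem{Besse} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{CCJ} T. E. Cecil, Q.-S. Chi and G. R. Jensen, \emph{Isoparametric hypersurfaces with four principal curvatures}, Ann. of Math. \textbf{166} (2007), 1--76.

\bibitem{Chi} Q.-S. Chi, \emph{Isoparametric hypersurfaces with four principal curvatures, IV}, J. Differential Geom. \textbf{115} (2020), 225--301.

\bibitem{Corro} D. Corro, \emph{Singular Riemannian foliations and collapse}, arXiv:2503.23562.

\bibitem{CS} M. Crainic and I. Struchiner, \emph{On the linearization theorem for proper Lie groupoids}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 723--746.

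\bibitem{dHF} M. del Hoyo and R. L. Fernandes, \emph{Riemannian metrics on Lie groupoids}, J. Reine Angew. Math. \textbf{735} (2018), 143--173.

\bibitem{dMRS} M. de Melo, L. Ribeiro dos Santos and I. Struchiner, \emph{Reeb stability for singular Riemannian foliations}, arXiv:2611.33609.

\bibitem{DN} J. Dorfmeister and E. Neher, \emph{Isoparametric hypersurfaces, case $g=6$, $m=1$}, Comm. Algebra \textbf{13} (1985), 2299--2368.

\bibitem{FKM} D. Ferus, H. Karcher and H. F. M\"unzner, \emph{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. \textbf{177} (1981), 479--502.

\bibitem{GR} C. Gorodski and M. Radeschi, \emph{On homogeneous composed Clifford foliations}, M\"unster J. Math. \textbf{9} (2016); arXiv:1503.09058.

\bibitem{GWZ} K. Grove, B. Wilking and W. Ziller, \emph{Positively curved cohomogeneity one manifolds and $3$-Sasakian geometry}, J. Differential Geom. \textbf{78} (2008), 33--111.

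\bibitem{LW} A. Lytchak and B. Wilking, \emph{Riemannian foliations of spheres}, Geom. Topol. \textbf{20} (2016), 1257--1274.

\bibitem{Miyaoka} R. Miyaoka, \emph{Isoparametric hypersurfaces with $(g,m)=(6,2)$}, Ann. of Math. \textbf{177} (2013), 53--110; errata, ibid. \textbf{183} (2016), 1057--1071.

\bibitem{Molino} P. Molino, \emph{Riemannian foliations}, Progress in Mathematics, vol. 73, Birkh\"auser, 1988.

\bibitem{NS} H. Nahari and T. Strobl, \emph{The minimal Lie groupoid and infinity algebroid of the singular octonionic Hopf foliation}, arXiv:2412.21135.

\bibitem{PPT} M. J. Pflaum, H. Posthuma and X. Tang, \emph{Geometry of orbit spaces of proper Lie groupoids}, J. Reine Angew. Math. \textbf{694} (2014), 49--84.

\bibitem{QTY} C. Qian, Z. Tang and W. Yan, \emph{Topology and curvature of isoparametric families in spheres}, Commun. Math. Stat. \textbf{11} (2023).

\bibitem{Rad} M. Radeschi, \emph{Clifford algebras and new singular Riemannian foliations in spheres}, Geom. Funct. Anal. \textbf{24} (2014), 1660--1682.

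\bibitem{Rad2} M. Radeschi, \emph{Low dimensional singular Riemannian foliations in spheres}, arXiv:1203.6113.

\bibitem{Terng} C.-L. Terng, \emph{Isoparametric submanifolds and their Coxeter groups}, J. Differential Geom. \textbf{21} (1985), 79--107.

\bibitem{Th} G. Thorbergsson, \emph{Isoparametric foliations and their buildings}, Ann. of Math. \textbf{133} (1991), 429--446.

\bibitem{Wang} Q.-M. Wang, \emph{On the topology of Clifford isoparametric hypersurfaces}, J. Differential Geom. \textbf{27} (1988), 55--66.

\end{thebibliography}

\end{document}
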